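\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tH}{\widetilde H}
\newcommand{\Ly}{\textup{(L)}}
\newcommand{\Be}{\textup{(B$_\exists$)}}
\newcommand{\Ba}{\textup{(B$_\forall$)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Uniform convergence for degenerate HJB equations]{Necessary and sufficient conditions for uniform convergence in Hamilton-Jacobi-Bellman equations degenerating at the boundary}
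\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic Hamilton-Jacobi-Bellman equations which are elliptic inside a domain and carry no boundary condition. We characterize those whose solutions approach an ergodic profile uniformly and at a common rate, and we show that the rate is then exponential. Uniform convergence for every bounded running cost is equivalent to the existence of a Lyapunov function and of a bounded barrier. This strengthens the conclusion of a theorem of Castorina, Cesaroni and Rossi and replaces its hypothesis by the optimal one. The criterion is made explicit by a sharp integral test and, for Lipschitz coefficients, by a condition on their boundary values. We also address the question, raised by the same authors, of the Lipschitz regularity of the profile up to the boundary.
\end{abstract}
\maketitle

\section{Introduction}

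This paper deals with the large time behavior of the solutions of
\begin{equation}\label{eq}
u_t+H[u]=0,\qquad x\in\om,\ t>0,
\end{equation}
with bounded continuous initial datum $u_0$, where
\[
H[u]:=\sup_{\alpha\in A}\big(-L^\alpha u-l(x,\alpha)\big),\qquad
L^\alpha u:=b(x,\alpha)\cdot Du+\tr\big(a(x,\alpha)D^2u\big).
\]
The matrix $a$ is positive definite in the domain $\om\subset\R^N$ but may degenerate at $\de\om$, where nothing is prescribed. The expected asymptotic profile is a solution $(c,\chi)$ of the ergodic problem
\begin{equation}\label{cell}
H[\chi]=c\quad\text{in }\om,\qquad \chi\in\cB:=C^2(\om)\cap L^\infty(\om).
\end{equation}

Castorina, Cesaroni and Rossi \cite{ccr}, building on \cite{bcr}, proved that $u+ct-\chi$ converges uniformly to a constant in the following situation. The domain is bounded and of class $C^2$, the functions $b,l$ are H\"older continuous on $\overline\om$, $a=\sigma\sigma^T$ with $\sigma$ H\"older continuous of exponent $\beta\in(1/2,1]$ and, for all $\alpha$,
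\begin{equation}\label{ccr}
\sigma^TDd=0\ \text{ on }\de\om,\qquad L^\alpha d\ge k\,d^\gamma\ \text{ near }\de\om,\qquad k>0,\ \gamma<2\beta-1,
\end{equation}
$d$ being the distance from $\de\om$. Their proof is by compactness and gives no rate.

We show that the rate is exponential, and we determine exactly when such a result holds, in an arbitrary domain. Three conditions are involved:
\begin{itemize}
\item[\Ly] there is $V\in C^2(\om)$ with $V\ge0$, $V(x)\to+\infty$ as $x\to\de\om$, and $\sup_\alpha L^\alpha V\le1$ in $\om$;
\item[\Be] there is $W\in\cB$ with $\inf_\alpha L^\alpha W\le-1$ near $\de\om$;
\item[\Ba] there is $W\in\cB$ with $\sup_\alpha L^\alpha W\le-1$ near $\de\om$.
\end{itemize}
In the language of control, the first says that the boundary cannot be reached. The other two say that some control, respectively every control, drives the state into a fixed compact set in uniformly bounded mean time. We also need the quantities
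\[
c_\om:=\inf_{\psi\in\cB}\ \sup_{\om}H[\psi],\qquad
c_\de:=\inf_{\psi\in\cB}\ \limsup_{x\to\de\om}H[\psi](x).
\]

Our main result, Theorem \ref{main}, concerns a single equation. All solutions of \eqref{eq} approach $\chi-ct$ up to a constant, uniformly in $\om$ and at some common rate, if and only if
\[
\text{\Ly\ and \Be\ hold and}\qquad c_\de<c_\om .
\]
In this case $c=c_\om$ and the rate is exponential. The strict inequality means that lingering near the boundary costs more than the optimal average. The words ``at some common rate'' cannot be dropped (Remark \ref{norate}), and we do not characterize convergence without a rate for a single cost $l$.

When all costs are considered, as in \cite{ccr}, this distinction disappears. By Theorem \ref{all}, $u+ct$ converges uniformly for every $l$ and every solution if and only if \Ly\ and \Ba\ hold, and then
\[
\|u(\cdot,t)+ct-\chi-\kappa\|_\infty\le Ce^{-\mu t}\osc(u_0-\chi)
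\]
for some constant $\kappa$, with $C,\mu>0$ independent of both $l$ and $u_0$.

Corollary \ref{explicit} expresses the criterion through the coefficients. It covers \eqref{ccr}, the critical case $\gamma=2\beta-1$ with the exact threshold for $k$, square root diffusions, and drifts as weak as $d|\log d|^{1+\eps}$. For Lipschitz coefficients and an invariant domain, the criterion is that $\de\om$ supports no stationary measure. This may happen even if $L^\alpha d$ vanishes on the boundary outside an arbitrarily small set.

It is asked in \cite{ccr} when $\chi$ is Lipschitz continuous up to the boundary. We prove that, under \eqref{ccr}, this is so whenever $b,\sigma,l$ are Lipschitz continuous. None of the three can be assumed merely H\"older continuous, whatever the exponent. In fact, under the hypotheses of \cite{ccr}, $\chi$ need not have a continuous extension to $\overline\om$ (Remark \ref{examples}).

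Porretta and Ricciardi \cite{pr} obtained well posedness and Lipschitz bounds on finite time intervals, for uncontrolled diffusion matrices, under an invariance condition which we borrow in Proposition \ref{test}. Gradient bounds for singular drifts are in \cite{lp}. For uncontrolled Markov chains, the equivalence between uniform ergodicity and bounded mean hitting times is classical \cite[Chapter 16]{mt}, and it is the model for Theorem \ref{all}. Its controlled counterpart, the simultaneous Doeblin condition, is related to bounded solutions of the optimality equation in \cite{cc}. For controlled diffusions in the whole space, convergence is proved under stability or near-monotonicity assumptions in \cite{ab,abk,cfp}, and exponential rates with weights in $x$ are obtained in \cite{hmr,ap}. These are sufficient conditions, and we know of no earlier characterization for \eqref{eq}. For the role of invariant measures on the boundary in the uncontrolled case, see \cite{bry} and its references.

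The decay estimate is a nonlinear form of Doeblin's argument, with the Harnack inequality providing the minorization. The converse statements rest on slowly decaying data and costs built from $V$. The definition of $c_\om$ imitates that of the principal eigenvalue in \cite{bnv}.

Section \ref{hyp} lists the assumptions and the known results that we use. Section \ref{lyap} relates \Ly, \Ba\ and $c_\de$ to the coefficients. The Cauchy problem is treated in Section \ref{cauchy}, and the estimates up to the boundary in Section \ref{bdry}. The convergence theorems are proved in Section \ref{conv}.

\section{Assumptions and notations}\label{hyp}

Unless more is specified, $\om\subset\R^N$ is any connected open set and $A$ is any nonempty set. ``Near $\de\om$'' means outside some compact subset of $\om$, and $x\to\de\om$ means that $x$ leaves every compact subset. We write $\osc=\sup-\inf$ and $\|\cdot\|$ for the supremum norm. The matrix $a$ is symmetric, $l$ is bounded on $\om\times A$ and, for every compact $K\subset\om$, there are $\lambda_K>0$ and $\theta_K\in(0,1]$ such that
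\begin{equation}\label{standing}
a\ge\lambda_KI\ \text{ on }K\times A,\qquad
\sup_{\alpha\in A}\|(a,b,l)(\cdot,\alpha)\|_{C^{0,\theta_K}(K)}<\infty .
\end{equation}
Any such $l$ is called a \emph{cost}. The assumptions of \cite{ccr} imply \eqref{standing} if $A$ is compact. For general $A$, the uniformity in $\alpha$ is implicit there in the use of interior estimates.

A \emph{solution} of \eqref{eq} belongs to $C^{2,1}(\om\times(0,\infty))\cap C(\om\times[0,\infty))$ and is bounded on $\om\times[0,T]$ for every $T$. The solutions constructed in \cite{ccr} are of this kind. Let $F[u]:=\sup_\alpha(-L^\alpha u)$. The operator $H$ is convex and
\begin{equation}\label{HF}
H[u]-F[-w]\le H[u+w]\le H[u]+F[w].
\end{equation}

We fix smooth bounded open sets $D_n\Subset D_{n+1}$ exhausting $\om$. We use three standard facts on uniformly elliptic convex equations; see \cite{sa} for the elliptic case and \cite{ks,wa,li,cks} for the parabolic one.
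\begin{itemize}
\item[(S1)] The Dirichlet problem for $\lambda v+H[v]=0$ in $D_n$, $\lambda>0$, and the Cauchy-Dirichlet problem for \eqref{eq} in $D_n\times(0,\infty)$, with continuous data, have classical solutions continuous up to the boundary.
\item[(S2)] Classical solutions of $\lambda v+H[v]=c$ and of $u_t+H[u]=c$ satisfy interior $C^{2+\theta}$, respectively $C^{2+\theta,1+\theta/2}$, estimates in terms of their supremum norm, for some $\theta>0$ depending on the compact set. The estimates are uniform for $\lambda\in[0,1]$ and bounded $c$, and are invariant under time translations.
\item[(S3)] For every compact $K\subset\om$ and $T>0$ there is $C_H\ge1$, independent of $l$, with the following property. If $0\le w\in C^{2,1}(\om\times(0,\infty))$, $M\ge0$ and
$\inf_\alpha L^\alpha w-M\le w_t\le\sup_\alpha L^\alpha w+M$, then
\[
\max_K w(\cdot,1/2)\le C_H\Big(\min_{K\times[1,T+1]}w+M\Big).
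\]
\end{itemize}
The last one is the Krylov-Safonov inequality, applied along chains of cylinders.

When $\om$ is bounded and $C^2$, we set $\om_\delta:=\{x\in\om: d(x)<\delta\}$, with $\delta<1$ so small that $d\in C^2(\overline{\om_\delta})$, and
\[
p(x,\alpha):=a(x,\alpha)Dd\cdot Dd,\qquad q(x,\alpha):=L^\alpha d .
\]
Thus $L^\alpha\Phi(d)=p\,\Phi''(d)+q\,\Phi'(d)$.

\section{Lyapunov functions and barriers}\label{lyap}

We begin with a maximum principle of Omori-Yau type.

\begin{lemma}\label{omori}
Assume \Ly. If $u,v\in C^2(\om)$ and $u-v$ is bounded above, there are $x_n\in\om$ such that
\[
(u-v)(x_n)\to\sup(u-v),\qquad H[u](x_n)\ge H[v](x_n)-1/n .
\]
In particular $|c_\om|\le\|l\|$, and $c=c_\om$ for every solution of \eqref{cell}.
\end{lemma}

\begin{proof}
Let $x_n$ maximize $u-v-V/n$. Since $V\ge0$, this is a maximizing sequence for $u-v$. At $x_n$ we have $H[u]\ge H[v+V/n]\ge H[v]-1/n$, by \eqref{HF}. Taking $u=\psi\in\cB$ and $v=0$ or $v=\chi$ gives $c_\om\ge-\|l\|$ and $c_\om\ge c$. The upper bounds follow by choosing $\psi=0$ and $\psi=\chi$ in the definition of $c_\om$.
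\end{proof}

The next lemma is the converse of Khas'minskii's test \cite{kh}. For nonlinear results of this type see \cite{mv}.

\begin{lemma}\label{khas}
If \Ly\ fails, there is $v\in\cB$ with $v\ge0$, $v\not\equiv0$ and $F[-v]=v$.
\end{lemma}

\begin{proof}
By (S1) there is $v_n$ with $F[-v_n]=v_n$ in $D_n$ and $v_n=1$ on $\de D_n$. We have $0\le v_n\le1$, so a subsequence converges in $C^2_{loc}(\om)$ to a solution $v$ of $F[-v]=v$. Suppose $v\equiv0$. Let $\phi$ be smooth, concave and nondecreasing on $[0,1]$, with $\phi(0)=0$ and $\phi=1$ on $[1/2,1]$. The function $z_n:=\phi(v_n)$, extended by $1$ outside $D_n$, is in $C^2(\om)$. It satisfies $L^\alpha z_n\le z_n$, because $L^\alpha z_n\le\phi'(v_n)v_n$ in $D_n$. Choose $n_j$ with $\|z_{n_j}\|_{C^2(\overline{D_j})}\le2^{-j}$. Then $Z:=1+\sum_jz_{n_j}$ is in $C^2(\om)$, tends to $+\infty$ at $\de\om$ and satisfies $L^\alpha Z\le Z$. Hence $V=\log Z$ fulfills \Ly, a contradiction.
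\end{proof}

In the rest of this section $\om$ is bounded and of class $C^2$.

\begin{proposition}\label{test}
Let $m\ge1$, $C\ge0$, and let $\omega$ be positive, continuous and nondecreasing on $(0,\delta]$, with
\begin{equation}\label{osgood}
\int_0^\delta\frac{dr}{\omega(r)}<\infty\quad\text{if }m>1,\qquad
\int_0^\delta\frac{|\log r|}{\omega(r)}\,dr<\infty\quad\text{if }m=1.
\end{equation}
Suppose that
\begin{equation}\label{pq}
q\ge\omega(d),\qquad q\ge\frac{m\,p}{d}-Cd\qquad\text{in }\om_\delta\times A.
\end{equation}
Then \Ly\ and \Ba\ hold. Moreover, for every $M>0$ there is $W\in C^2(\om)$ with $0\le W\le1$ and $\sup_\alpha L^\alpha W\le-M$ near $\de\om$.
\end{proposition}

\begin{proof}
We have $L^\alpha(-\log d)=p/d^2-q/d\le C$. Multiplying $-\log d$ by a cut-off function equal to $1$ near $\de\om$ and by a small constant, we obtain \Ly. Next let
\[
g(r):=\frac{m}{r^m}\int_0^r\frac{y^{m-1}}{\omega(y)}\,dy,\qquad\text{so that}\qquad g+\frac rm\,g'=\frac1\omega .
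\]
The monotonicity of $\omega$ gives $g\ge1/\omega$, whence $-mg/r\le g'\le0$. By Fubini's theorem, \eqref{osgood} is equivalent to the integrability of $g$ at $0$. In particular $rg(r)\to0$ as $r\to0$. With $\Phi(r):=\int_0^rg$, \eqref{pq} yields
\[
L^\alpha\Phi(d)\ge\Big(g+\frac dm\,g'\Big)q+\frac Cm\,d^2g'\ge1-Cd\,g(d)\ge\frac12
\]
near $\de\om$. Take for $W$ the product of $1-2M\Phi(d)$ and a cut-off function supported where $2M\Phi(d)\le1$.
\end{proof}

Condition \eqref{ccr} gives $p\le Cd^{2\beta}$. It therefore implies \eqref{pq} with $m=2$ and $\omega(r)=kr^{\max\{\gamma,0\}}$, for small $\delta$. If $p\le Cd^2$, one may also take $m=2$ and $\omega(r)=r|\log r|^{1+\eps}$. Conversely, Feller's conditions for an entrance boundary \cite{fe} are necessary.

\begin{proposition}\label{feller}
Assume \Ly\ and \Ba. Suppose that, for one $\alpha\in A$, $p$ and $q$ are functions of $d$ alone near $\de\om$. Then, for small $\delta$, the function $s(r):=\exp\int_r^\delta q/p$ satisfies
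\begin{equation}\label{entrance}
\int_0^\delta s(r)\,dr=\infty,\qquad \int_0^\delta s(r)\int_0^r\frac{dy}{p(y)s(y)}\,dr<\infty .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $W\ge0$ and $L^\alpha W\le-1$ in $\om_\delta$. The function $S(r):=\int_r^\delta s$ satisfies $L^\alpha S(d)=0$. Suppose it is bounded, and let $\psi\in\cB$ be $S(d)$ times a cut-off function equal to $1$ on $\om_{\delta/2}$. For small $\eps>0$, every maximizing sequence of $\psi-\eps W$ eventually lies in $\om_{\delta/2}$, where $L^\alpha(\psi-\eps W)\ge\eps$. This contradicts Lemma \ref{omori} for the operator $-L^\alpha$.

Now let $\theta_\eps$ solve $p\theta''+q\theta'=-1$ in $(\eps,\delta)$ and vanish at the endpoints. The maximum principle gives $0\le\theta_\eps(d)\le W$. Letting $\eps\to0$ along a subsequence, we find a bounded solution of $(\theta'/s)'=-1/(ps)$ on $(0,\delta)$. The monotone function $\theta'/s$ has a limit at $0$. This limit is $0$, because $\theta$ is bounded and $s$ is not integrable. Hence $-\theta'(r)=s(r)\int_0^r(ps)^{-1}$, and the second condition follows.
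\end{proof}

For $q=\omega(d)$ and $p=d\,\omega(d)/m$, $m>0$, conditions \eqref{entrance} say precisely that $m\ge1$ and that $g$ is integrable. So neither $m\ge1$ nor \eqref{osgood} can be relaxed in Proposition \ref{test}.

For Lipschitz coefficients, \Ly, \Ba\ and $c_\de$ are determined by the boundary values. Part (a) below is the classical invariance condition, see \cite{cdf}.

\begin{proposition}\label{lip}
Let $\om$ be of class $C^3$, let $A$ be a compact metric space and $a=\sigma\sigma^T$. Let $b,\sigma,l$ be continuous on $\overline\om\times A$, with $b,\sigma$ Lipschitz continuous in $x$ uniformly in $\alpha$. Denote by $\cM$ the set of probability measures $\nu$ on $\de\om\times A$ such that $\int L^\alpha\varphi\,d\nu=0$ for all $\varphi\in C^2(\R^N)$.
\begin{itemize}
\item[(a)] \Ly\ holds if and only if $p=0$ and $q\ge0$ on $\de\om\times A$.
\item[(b)] If \Ly\ holds then, with the convention $\sup\emptyset=-\infty$,
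\begin{equation}\label{formula}
c_\de=\inf_{\varphi\in C^2(\R^N)}\max_{\de\om}H[\varphi]=\sup_{\nu\in\cM}\Big(-\int l\,d\nu\Big),
\end{equation}
and \Ba\ is equivalent to $\cM=\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The conditions on $p,q$ give $p\le Cd^2$ and $q\ge-Cd$, so $L^\alpha(-\log d)$ is bounded above and \Ly\ follows. Suppose instead that they fail at $(\bar x,\alpha)$. For suitable $M\ge0$ and $\eps>0$, the function $\psi:=d-Md^2+\eps|x-\bar x|^2$ satisfies
\[
L^\alpha\psi(\bar x)=q-2Mp+2\eps\tr a<0 .
\]
Choose $r$ such that $\sup_UL^\alpha\psi<0$ and $Md\le1$ in $U:=\om\cap B_r(\bar x)$. If \Ly\ held then, for small $\eps'>0$, $\psi+\eps'V$ would attain its infimum over $U$ on $\om\cap\de B_r(\bar x)$. Letting $\eps'\to0$ we would get $\psi\ge\eps r^2$ in $U$, whereas $\psi(\bar x)=0$.

(b) The second equality in \eqref{formula} is the minimax theorem for $\int(-L^\alpha\varphi-l)\,d\nu$, with $\nu$ in the weakly compact convex set of probability measures on $\de\om\times A$. In the first equality, ``$\le$'' is clear. For the converse we may assume, by uniform approximation, that $l$ is Lipschitz continuous in $x$ too. We extend $b,\sigma,l$ to $\R^N\times A$, keeping them bounded, continuous and Lipschitz in $x$.

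Let $c'>c_\de$. There are $\psi\in\cB$ with $\sup\psi=0$ and $f\in C_c^\infty(\om)$ such that $H[\psi]\le c'+f$ in $\om$. For any $\lambda>0$ the equation
\[
\lambda v+H[v]=c'+f\qquad\text{in }\R^N
\]
has a bounded continuous viscosity solution $v$, and $v$ is the uniform limit of smooth subsolutions $v_\eps$. This is Krylov's regularization by shaking the coefficients \cite{kr}, \cite[Section 2]{bj}. At a minimum point in $\om$ of $v-\psi+V/n$ we have
\[
\lambda v\ge c'+f-H[\psi-V/n]\ge-1/n .
\]
As $-\psi+V/n\ge0$, the minimum is at least $-1/(\lambda n)$. Thus $v\ge\psi$ in $\om$, and $v\ge-\|\psi\|$ on $\overline\om$ by continuity. Consequently
\[
H[v_\eps]\le c'-\lambda v_\eps\le c'+\lambda(\|\psi\|+\|v_\eps-v\|)\qquad\text{on }\de\om .
\]
Letting $\eps\to0$, $\lambda\to0$ and $c'\to c_\de$ proves \eqref{formula}. Finally, \Ba\ means that $c_\de<0$ for $l\equiv0$.
\end{proof}

\begin{remark}\label{small}
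In this setting, let $\de\om$ be smooth and connected, $N\ge2$, and assume \Ly. Suppose that on $\de\om$ the matrix $a$ is positive definite in the tangential directions. Then $\cM=\emptyset$ as soon as there is a single point $\bar x\in\de\om$ with $q(\bar x,\alpha)>0$ for all $\alpha$. Indeed, testing with $d$ shows that any $\nu\in\cM$ vanishes on $U\times A$, for a neighborhood $U$ of $\bar x$. Take a smooth $\psi$ whose restriction to $\de\om$ has all its critical points in $U$; it suffices to move those of a Morse function by a diffeomorphism. For large $\Lambda$ we have $L^\alpha e^{\Lambda\psi}>0$ on $(\de\om\setminus U)\times A$, so no such $\nu$ exists.
\end{remark}

\section{The Cauchy problem}\label{cauchy}

We return to a general domain. The arguments of this section are variants of those in \cite[Section 4]{ccr}.

\begin{lemma}\label{comp}
Assume \Ly. Let $u,v\in C^{2,1}(\om\times(t_0,t_1])\cap C(\om\times[t_0,t_1])$, with $u-v$ bounded above and $u\le v$ at $t=t_0$. If $u_t+H[u]\le v_t+H[v]$ at all points where $u>v$, then $u\le v$.
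\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function $u-v-\eps(V+2(t-t_0))$ has a positive maximum, at a time $t>t_0$. There $u>v$, $u_t\ge v_t+2\eps$ and $H[u]\ge H[v]-\eps$, which is impossible.
\end{proof}

\begin{proposition}\label{exist}
\begin{itemize}
\item[(a)] For every $\lambda>0$ there is $v\in\cB$ with $\lambda v+H[v]=0$ and $\lambda\|v\|\le\|l\|$.
\item[(b)] For every $u_0\in C(\om)\cap L^\infty(\om)$, equation \eqref{eq} has a solution with initial datum $u_0$. It is unique if \Ly\ holds.
\item[(c)] If \Ly\ fails, there is a solution with $u(x_0,t)/t\to-\infty$ for some $x_0\in\om$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), solve in $D_n$ with zero boundary data, compare with $\pm\|l\|/\lambda$ and use (S2).

For (b), let $u_n$ solve \eqref{eq} in $D_n\times(0,\infty)$ with data $u_0$ on the parabolic boundary. Then $|u_n|\le\|u_0\|+\|l\|t$, and by (S2) a subsequence converges in $C^{2,1}_{loc}(\om\times(0,\infty))$. Given $x_0$ and $\eps$, take a ball $B\Subset\om$ centered at $x_0$ on which $|u_0-u_0(x_0)|\le\eps$. Comparison in $B\times[0,1]$ gives
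\[
|u_n-u_0(x_0)|\le\eps+M|x-x_0|^2+M't,
\]
with $M,M'$ independent of $n$. So the limit attains the initial datum continuously. Uniqueness follows from Lemma \ref{comp}.

For (c), let $v$ be given by Lemma \ref{khas}. The function $g:=-e^tv$ solves $g_t+F[g]=0$. Repeating the construction with data $g$ on the parabolic boundary, we get a solution with $|u-g|\le\|l\|t$. Choose $x_0$ with $v(x_0)>0$.
\end{proof}

\section{Estimates up to the boundary}\label{bdry}

\begin{proposition}\label{bounded}
If \Ly\ and \Be\ hold and $c_\de<c_\om$, then \eqref{cell} has a solution.
\end{proposition}

\begin{proof}
Choose $\psi,W\in\cB$, $\eps>0$ and a compact set $K$ such that $H[\psi]\le c_\om-\eps$ and $F[W]\ge1$ outside $K$. For $\lambda\in(0,1]$, let $v_\lambda$ be given by Proposition \ref{exist}(a), and set
\[
z_\lambda:=v_\lambda-\inf v_\lambda,\qquad c_\lambda:=-\lambda\inf v_\lambda=\sup H[v_\lambda].
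\]
Then $\lambda z_\lambda+H[z_\lambda]=c_\lambda$, $|H[z_\lambda]|\le\|l\|$ and $c_\om\le c_\lambda\le\|l\|$.

Apply Lemma \ref{omori} to $\psi-z_\lambda$. The resulting points satisfy $\limsup_nz_\lambda(x_n)\le\osc\psi$, and hence
\[
\liminf_nH[\psi](x_n)\ge\liminf_n\big(c_\lambda-\lambda z_\lambda(x_n)\big)\ge c_\om-\lambda\osc\psi .
\]
If $\lambda\osc\psi<\eps$, they eventually lie in $K$, so $\min_Kz_\lambda\le\osc\psi$. Since $|F[z_\lambda]|\le2\|l\|$, (S3) bounds $\max_Kz_\lambda$ independently of $\lambda$.

Next apply Lemma \ref{omori} to $z_\lambda-MW$, with $M:=2\|l\|+1$. Outside $K$ we have $H[MW]\ge\|l\|+1\ge H[z_\lambda]+1$, so the points $x_n$, $n\ge2$, lie in $K$. Therefore $\sup z_\lambda\le\max_Kz_\lambda+M\osc W$. By (S2), $(c_\lambda,z_\lambda)$ converges to a solution of \eqref{cell} along a sequence $\lambda\to0$.
\end{proof}

Under \Ba\ we have $H[-sW]\le\|l\|-s$ near $\de\om$ for all $s>0$, so $c_\de=-\infty$. By Lemma \ref{omori}, \Ly\ and \Ba\ thus imply the hypotheses of Proposition \ref{bounded} for every cost.

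The next estimate is proved by doubling the variables, in the manner of \cite{il}. Using the barrier as a weight makes it uniform in time.

\begin{proposition}\label{holder}
Assume the hypotheses of Proposition \ref{test}. Let $a=\sigma\sigma^T$ and $\eta\in(0,1]$. Suppose that $b,\sigma$ are Lipschitz continuous and $l$ is $\eta$-H\"older continuous on $\overline\om$, uniformly in $\alpha$. If $u_0\in C^{0,\eta}(\overline\om)$, the solution of \eqref{eq} satisfies
\[
|u(x,t)-u(y,t)|\le C|x-y|^\eta\qquad\text{for all }x,y\in\om,\ t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $B>0$ bound the Lipschitz and H\"older constants of the coefficients. For functions of $(x,y)\in\om\times\om$, set
\[
\cL^\alpha\Psi:=b(x,\alpha)\cdot D_x\Psi+b(y,\alpha)\cdot D_y\Psi+\tr(\Sigma\Sigma^TD^2\Psi),\qquad
\Sigma:=\begin{pmatrix}\sigma(x,\alpha)\\ \sigma(y,\alpha)\end{pmatrix}.
\]
For $x\ne y$, the function $h:=|x-y|^\eta$ satisfies $\cL^\alpha h\le(B+B^2)h$ and $|\Sigma^TDh|\le Bh$. Take $W$ from Proposition \ref{test} with $M=4(B+2B^2)+3$, and let $Z:=\sqrt{1+W(x)}\in[1,\sqrt2]$. Since $L^\alpha Z=L^\alpha W/(2Z)-|\sigma^TDZ|^2/Z$, we get
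\begin{align*}
\cL^\alpha(Zh)&\le h\Big(\frac{L^\alpha W}{2Z}-\frac{|\sigma^TDZ|^2}{Z}+2B|\sigma^TDZ|+(B+B^2)Z\Big)\\
&\le\frac h{2Z}\big(L^\alpha W+4(B+2B^2)\big).
\end{align*}
Hence there are a compact set $K\subset\om$ and $\Lambda\ge0$ such that, for all $\alpha$ and $x\neq y$,
\begin{equation}\label{weight}
\cL^\alpha(Zh)\le\Lambda h,\qquad\text{and}\qquad \cL^\alpha(Zh)\le-h\quad\text{if }x\notin K .
\end{equation}

Let $U:=u(x,t)-u(y,t)$, so that $U_t\le\sup_\alpha\cL^\alpha U+Bh$. Let $\Psi:=g(t)Zh$, with $g$ smooth and positive on $[t_0,t_1]$. Suppose that $U\le\Psi$ at $t=t_0$, and that
\begin{equation}\label{super}
\Psi_t\ge\sup_\alpha\cL^\alpha\Psi+Bh\qquad\text{wherever }U>\Psi .
\end{equation}
Then $U\le\Psi$ on $[t_0,t_1]$. Otherwise $U-\Psi-\eps(V(x)+V(y)+3t)$ would have a positive maximum for small $\eps$, at a point with $x\ne y$ and $t>t_0$. There we would find
\[
\Psi_t+3\eps\le U_t\le\sup_\alpha\cL^\alpha\Psi+2\eps+Bh\le\Psi_t+2\eps .
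\]

On $[0,1]$ we use $g=g_0e^{(\Lambda+1)t}$ with $g_0\ge\max\{B,[u_0]_\eta\}$; then \eqref{super} follows from \eqref{weight}. Comparison with $\chi-ct$ plus constants shows that $u+ct$ is bounded. So, by (S2), $U\le C_Kh$ for $x\in K$, $y\in\om$ and $t\ge1$. For $t\ge1$ we take $g$ equal to a constant larger than $C_K$ and $g_0e^{\Lambda+1}$. Then $U>\Psi$ forces $x\notin K$, and \eqref{super} again follows from \eqref{weight}.
\end{proof}

\section{Convergence results}\label{conv}

Given a solution $(c,\chi)$ of \eqref{cell}, set $\tH[w]:=H[\chi+w]-c$. This operator is convex, vanishes on constants and satisfies $-F[-w]\le\tH[w]\le F[w]$. If $u$ solves \eqref{eq}, then $w:=u+ct-\chi$ solves $w_t+\tH[w]=0$. Lemmas \ref{omori} and \ref{comp} apply to $\tH$ as well.

\begin{lemma}\label{decay}
Assume \Ly\ and let $(c,\chi)$ solve \eqref{cell}. Suppose that there are $W\in\cB$, a nonempty compact set $K\subset\om$ and $s_0\in(0,+\infty]$ such that
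\begin{equation}\label{strict}
\tH[-sW]\le-s\qquad\text{in }\om\setminus K,\quad\text{for }0<s<s_0 .
\end{equation}
Then there are $C,\mu>0$, depending only on $\om,a,b,K,\osc W$, such that every solution of \eqref{eq} satisfies, for some $\kappa\in\R$,
\[
\|u(\cdot,t)+ct-\chi-\kappa\|\le C\,\Theta_0\,e^{C\Theta_0/s_0}\,e^{-\mu t},\qquad\Theta_0:=\osc(u_0-\chi).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{comp}, $\sup w(\cdot,t)$ is nonincreasing and $\inf w(\cdot,t)$ is nondecreasing. It is therefore enough to estimate $\Theta(t):=\osc w(\cdot,t)$. Adding a constant to $W$, we have $0\le W\le T/2$ with $T:=2\osc W+1$. Let $\vartheta:=1/(2C_H)$, where $C_H$ is the constant of (S3) for $K$ and $T$. We claim that
\begin{equation}\label{step}
\Theta(t+T+1)\le\Theta(t)-\tfrac12\min\{\vartheta\,\Theta(t),\,s_0T\}.
\end{equation}
We may assume $t=0$, $\Theta_0>0$ and $\inf w(\cdot,0)=0$, so that $0\le w\le\Theta_0$. Both $w$ and $\Theta_0-w$ satisfy the hypotheses of (S3) with $M=0$, and at time $1/2$ one of them is at least $\Theta_0/2$ somewhere in $K$. That function is thus at least $\vartheta\Theta_0$ on $K\times[1,T+1]$. Let
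\[
0<s<\min\{\vartheta\Theta_0/T,\,s_0\},\qquad z(x,t):=s\,(t-1-W(x)).
\]
Then $z\le0$ at $t=1$ and $z\le\vartheta\Theta_0$ for $t\le T+1$. By \eqref{strict}, $z$ is a subsolution outside $K$. By convexity $\tH[sW]\ge-\tH[-sW]\ge s$ there, so $\Theta_0-z$ is a supersolution outside $K$. Lemma \ref{comp} on $[1,T+1]$ gives $w\ge z$ in the first case and $w\le\Theta_0-z$ in the second. Since $z(\cdot,T+1)\ge sT/2$, \eqref{step} follows.

In each time step of length $T+1$, either $\Theta$ is multiplied by at most $1-\vartheta/2$, or it decreases by at least $s_0T/2$. The latter can happen at most $2\Theta_0/(s_0T)$ times. Hence
\[
\Theta(n(T+1))\le\Theta_0\,(1-\vartheta/2)^{\,n-2\Theta_0/(s_0T)},
\]
which is the desired estimate.
\end{proof}

\begin{theorem}\label{main}
Under the assumptions of Section \ref{hyp}, the following are equivalent.
\begin{itemize}
\item[(i)] There are a solution $(c,\chi)$ of \eqref{cell} and a positive function $r$, tending to $0$ at $+\infty$, such that every solution of \eqref{eq} satisfies, for some $\kappa\in\R$,
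\[
\|u(\cdot,t)+ct-\chi-\kappa\|=O(r(t))\qquad\text{as }t\to+\infty .
\]
\item[(ii)] The same holds with $r(t)=e^{-\mu t}$ for some $\mu>0$.
\item[(iii)] \Ly\ and \Be\ hold, and $c_\de<c_\om$.
\end{itemize}
In this case $c=c_\om$, and $\chi$ is unique up to additive constants.
\end{theorem}

\begin{proof}
Assume (iii). Proposition \ref{bounded} provides $(c,\chi)$, and $c=c_\om$ by Lemma \ref{omori}. Choose $\psi\in\cB$ and $s_0>0$ with $H[\psi]\le c-s_0$ near $\de\om$, and let $W:=(\chi-\psi)/s_0$. Then $\tH[-s_0W]\le-s_0$ near $\de\om$. Convexity and $\tH[0]=0$ give \eqref{strict}, and (ii) follows from Lemma \ref{decay}. The uniqueness of $\chi$ follows by taking any other solution of \eqref{cell} as initial datum.

Clearly (ii) implies (i). Assume now (i). Then \Ly\ holds, by Proposition \ref{exist}(c), and so $c=c_\om$.

\medskip
Step 1. \emph{There is a positive $w_0\in\cB$, tending to $0$ at $\de\om$, such that the solution of $w_t+\tH[w]=0$ with datum $w_0$ has positive infimum at some time $T$.}

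\smallskip\noindent
Choose $t_j\ge j$ with $r(t_j)\le4^{-j}$, and set
\[
f(s):=\sum_{j\ge1}2^{-j}e^{-s/t_j},\qquad w_0:=f(V).
\]
On $[0,\infty)$ the function $f$ is smooth, positive, decreasing and convex, and it tends to $0$. Therefore $z:=f(V+t)$ satisfies
\[
L^\alpha z\ge f'(V+t)\,L^\alpha V\ge f'(V+t)=z_t,
\]
so $z_t+\tH[z]\le0$. By Lemma \ref{comp}, for fixed $x_0$ we have
\[
w(x_0,t_j)\ge f(V(x_0)+t_j)\ge2^{-j}e^{-1-V(x_0)} .
\]
On the other hand, $\osc w(\cdot,t_j)=O(4^{-j})$ by (i). For large $j$ and $T=t_j$ we conclude that $2\eps:=\inf w(\cdot,T)>0$.

\medskip
Step 2. \emph{There is $v\in\cB$ with $v+\tH[v]=w_0$ and $\inf v>0$.}

\smallskip\noindent
Proposition \ref{exist}(a), with $\lambda=1$ and the cost $l+c+\chi+w_0$, yields a function which we write as $\chi+v$. Then $v\in\cB$ and $v+\tH[v]=w_0$. Lemma \ref{omori} gives a minimizing sequence for $v$ with $\tH[v](x_n)\le1/n$, whence $v\ge0$. At a zero of $v$ we would have $w_0=\tH[v]\le0$, so $v>0$ in $\om$.

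Since $w_0\to0$ at $\de\om$, there is $M\ge1$ with $w_0\le\eps+Mv$. By convexity, $\tH[sv]\ge s\tH[v]$ for $s\ge1$. Thus $Z:=\eps+Me^tv$ satisfies
\[
Z_t+\tH[Z]\ge Me^tw_0>0 .
\]
Lemma \ref{comp} gives $2\eps\le w(\cdot,T)\le\eps+Me^Tv$, which proves the step.

\medskip
Step 3. \emph{Conclusion.}

\smallskip\noindent
Let $2\eps':=\inf v$. Near $\de\om$ we have $\tH[v]=w_0-v\le-\eps'$. Testing with $\psi=\chi+v$ gives $c_\de\le c_\om-\eps'$. Moreover $F[-v]\ge-\tH[v]\ge\eps'$ near $\de\om$, so $W=-v/\eps'$ fulfills \Be.
\end{proof}

\begin{theorem}\label{all}
Let $a,b$ satisfy \eqref{standing}. The following are equivalent.
\begin{itemize}
\item[(i)] For every cost $l$ and every solution $u$ of \eqref{eq}, there is $c\in\R$ such that $u(\cdot,t)+ct$ converges uniformly in $\om$ as $t\to+\infty$.
\item[(ii)] The properties in Theorem \ref{main} hold for $l\equiv0$.
\item[(iii)] There are $C,\mu>0$ such that, for every cost $l$, problem \eqref{cell} has a solution $(c,\chi)$ and every solution of \eqref{eq} satisfies, for some $\kappa\in\R$,
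\begin{equation}\label{rate}
\|u(\cdot,t)+ct-\chi-\kappa\|\le Ce^{-\mu t}\osc(u_0-\chi)\qquad\text{for all }t\ge0 .
\end{equation}
\item[(iv)] \Ly\ and \Ba\ hold.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (iv). We saw after Proposition \ref{bounded} that \eqref{cell} is solvable for every cost. Since $\tH[-sW]\le sF[-W]\le-s$ near $\de\om$, Lemma \ref{decay} applies with $s_0=+\infty$ and with $K,W$ independent of $l$. This gives (iii), which in turn implies (i) and (ii).

If (ii) holds, Theorem \ref{main} gives \Ly\ and $c_\de<c_\om=0$ for $l\equiv0$. The last inequality is \Ba.

Finally assume (i). Proposition \ref{exist}(c) gives \Ly. Consider the cost $l:=1/(1+V)$ and the solution $u$ with $u_0=0$. The function
\[
z:=\log(1+V+t)-\log(1+V)
\]
is convex and nonincreasing with respect to $V$, so $L^\alpha z\ge\de_Vz=z_t-l$. Hence $z$ is a subsolution, and $u\ge z\to+\infty$ pointwise as $t\to+\infty$. It follows that the constant $c$ in (i) is negative. The uniform limit $\chi$ of $u+ct$ is bounded and, by (S2), solves \eqref{cell}. Consequently $L^\alpha(-\chi)\le c+l\le c/2$ near $\de\om$, for all $\alpha$, and $W=2\chi/c$ fulfills \Ba.
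\end{proof}

The decay in \eqref{rate} is in general no faster than exponential. In the unit ball, $a=(1-|x|^2)^2I$ and $b=-x$ satisfy \eqref{ccr}, and $u=e^{-t}x_1$ solves \eqref{eq} with $l\equiv0$.

\begin{remark}\label{norate}
For a single cost, uniform convergence can occur without a common rate. Let $\om=\R$, $a=1$, $l=0$, and take three controls, with drifts $1$, $-1$ and $-x^3$. Condition \Ly\ holds with $V=\frac12\sqrt{1+x^2}$. Condition \Ba\ fails, since the first two controls would force $W''\le-1$ for large $|x|$. By Theorem \ref{all}, there is no common rate. Nevertheless, every solution converges uniformly.

To see this, assume $0\le u\le1$ and let $\kappa:=\lim_{t\to\infty}\inf u(\cdot,t)$. On $\{x>y\}$ put
\[
\cL^\alpha:=(\de_x-\de_y)^2+b(x,\alpha)\de_x+b(y,\alpha)\de_y,\qquad E:=\operatorname{erf}\Big(\frac{x-y}{4\sqrt t}\Big).
\]
The functions $U=\pm(u(x,t)-u(y,t))$ satisfy $U_t\le\max_\alpha\cL^\alpha U$, while $E_t\ge\cL^\alpha E$ because the drifts are nonincreasing. So $U-E-\eps(V(x)+V(y)+3t)$ has no positive maximum, and $|u(x,t)-u(y,t)|\le|x-y|/\sqrt t$.

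Fix $y$ and $\tau>0$. The function $g(x):=\cosh\frac{x-y}2$ satisfies $g\ge|x-y|/2$ and $\min_\alpha L^\alpha g\le\frac12-\frac g4$. Lemma \ref{comp} then gives
\[
u(x,\tau+t)\le u(y,\tau)+2\tau^{-1/2}\big(2+e^{-t/4}(g(x)-2)\big).
\]
As $y$ and $\tau$ are arbitrary, $u\to\kappa$ locally uniformly. Finally, $W:=x^2/(1+x^2)$ satisfies $W''-x^3W'\le-1$ for large $|x|$. Given $\eps>0$, Lemma \ref{comp} yields $u\le\kappa+\eps+(1+W)e^{-(t-t_\eps)/2}$ for $t\ge t_\eps$, provided $t_\eps$ is large. Hence the convergence is uniform.
\end{remark}

\begin{corollary}\label{explicit}
Let $\om$ be bounded and of class $C^2$.
\begin{itemize}
\item[(a)] Under the hypotheses of Proposition \ref{test}, and in particular under \eqref{ccr}, the estimate \eqref{rate} holds for every cost.
\item[(b)] Let $p=d^{2\beta}$ and $q=kd^\gamma$ near $\de\om$ for all $\alpha$, with $\beta,\gamma\ge0$ and $k>0$. The properties in Theorem \ref{all} hold if and only if $\gamma<1$ and either $\gamma<2\beta-1$, or $\gamma=2\beta-1$ and $k\ge1$.
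\item[(c)] In the setting of Proposition \ref{lip}, they hold if and only if $p=0$ and $q\ge0$ on $\de\om\times A$, and $\cM=\emptyset$.
\item[(d)] Under the hypotheses of Proposition \ref{holder}, $\chi\in C^{0,\eta}(\overline\om)$. In particular, $\chi$ is Lipschitz continuous up to the boundary if $b,\sigma,l$ are. If $u_0\in C^{0,\eta}(\overline\om)$, then $u+ct-\chi$ converges exponentially in $C^{0,\eta'}(\overline\om)$ for all $\eta'<\eta$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from Theorem \ref{all} and Propositions \ref{test} and \ref{lip}.

In (b), sufficiency follows from Proposition \ref{test} with $\omega(r)=kr^\gamma$, taking $m=2$ in the first case and $m=k$ in the second. Conversely, the first condition in \eqref{entrance} forces $\gamma<2\beta-1$, or $\gamma=2\beta-1$ and $k\ge1$. In both cases $s(0^+)=\infty$. Since $(1/s)'=q/(ps)$ and $q$ is nondecreasing, we get $s(r)\int_0^r(ps)^{-1}\ge1/q(r)$. The second condition in \eqref{entrance} then forces $\gamma<1$.

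For (d), apply Proposition \ref{holder} with $u_0=0$ and let $t\to+\infty$ to obtain the regularity of $\chi$. The last assertion follows by interpolation between Proposition \ref{holder} and \eqref{rate}.
\end{proof}

\begin{remark}\label{examples}
Part (d) is optimal in the H\"older scale, already for linear equations satisfying \eqref{ccr} with $\gamma=0$. Write $x=(x',y)\in\R^{N-1}\times\R$, and let $\om$ be a smooth bounded domain which coincides with $\{y>0\}$ in $B_3$. Let $\tilde d\in C^\infty(\overline\om)$ be positive in $\om$ and equal to $d$ near $\de\om$ and in $B_1\cap\om$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ near $0$. Put
\[
b_0:=D\tilde d,\qquad \sigma_0:=e^{-1/\tilde d}I,\qquad \xi:=x'/y^n,\quad n\ge2 .
\]
If $G\in C_c^\infty(\R^{N-1})$, the function $\zeta y^jG(\xi)$ is smooth on $\overline\om\setminus\{0\}$. For $1\le j\le n$ it belongs to $C^{0,j/n}(\overline\om)$: it is $O(y^j)$, its $x'$-derivatives are $O(y^{j-n})$, and its $y$-derivative is bounded. After multiplication by $e^{-2/y}$, it and all its derivatives become smooth on $\overline\om$, for any $j$.

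Fix a nonzero radial $f\in C_c^\infty(\R^{N-1})$ and a smooth compactly supported field $g$ with $g(\xi)=\xi$ on the support of $f$. In each example below we prescribe $\chi\in\cB$ and define $l:=-b\cdot D\chi-\tr(\sigma\sigma^TD^2\chi)$, so that $(0,\chi)$ solves \eqref{cell}.

(1) Let $N=2$, $\sigma=\sigma_0$, $b=b_0+\zeta\,(ny^{n-1}g(\xi),0)$ and $\chi=\zeta f(\xi)$. Near the origin $b\cdot D\chi=0$. Thus $\sigma$ and $l$ are smooth on $\overline\om$ and $b\in C^{0,1-1/n}(\overline\om)$, but $\chi$ has no limit at $0$.

(2) Let $N=3$, $b=b_0$ and $\chi=\zeta f(\xi)$. Let $\sigma$ be $\sigma_0$ with the additional column $\tau:=\zeta\sqrt n\,y^{n-1/2}(g(\xi)^\perp,0)$. Since $f$ is radial, near the origin
\[
D^2\chi\,\tau\cdot\tau=\frac ny\,\xi\cdot Df(\xi)=-\chi_y .
\]
Thus $b$ and $l$ are smooth on $\overline\om$ and $\sigma\in C^{0,1-1/(2n)}(\overline\om)$, but again $\chi$ has no limit at $0$.

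(3) Let $N=2$, $b=b_0$, $\sigma=\sigma_0$ and $\chi=\zeta y^{1+n\eta}f(\xi)$, with $1/n\le\eta<1$. Up to a smooth function, $l=\zeta y^{n\eta}G(\xi)$ for some $G\in C_c^\infty(\R)$, so $l\in C^{0,\eta}(\overline\om)$. Comparing two points at the same height $y$ shows that $\chi\notin C^{0,\eta'}(\overline\om)$ for $\eta'>\eta+1/n$.

In all three examples $n$ may be taken arbitrarily large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ap} S. R. Anugu, G. Pang, \emph{Exponential rate of convergence of relative value iteration algorithms for ergodic controls of diffusions}, arXiv:2606.31431.

\bibitem{ab} A. Arapostathis, V. S. Borkar, \emph{A relative value iteration algorithm for nondegenerate controlled diffusions}, SIAM J. Control Optim. 50 (2012), 1886--1902.

\bibitem{abk} A. Arapostathis, V. S. Borkar, K. S. Kumar, \emph{Convergence of the relative value iteration for the ergodic control problem of nondegenerate diffusions under near-monotone costs}, SIAM J. Control Optim. 52 (2014), 1--31.

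\bibitem{bry} Y. Bakhtin, R. Raqu\'epas, L.-S. Young, \emph{Random attractors and nonergodic attractors for diffusions with degeneracies}, arXiv:2508.20968.

\bibitem{bcr} M. Bardi, A. Cesaroni, L. Rossi, \emph{Nonexistence of nonconstant solutions of some degenerate Bellman equations and applications to stochastic control}, ESAIM Control Optim. Calc. Var. 22 (2016), 842--861.

\bibitem{bj} G. Barles, E. R. Jakobsen, \emph{On the convergence rate of approximation schemes for Hamilton-Jacobi-Bellman equations}, M2AN Math. Model. Numer. Anal. 36 (2002), 33--54.

\bibitem{bnv} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{cdf} P. Cannarsa, G. Da Prato, H. Frankowska, \emph{Invariant measures associated to degenerate elliptic operators}, Indiana Univ. Math. J. 59 (2010), 53--78.

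\bibitem{ccr} D. Castorina, A. Cesaroni, L. Rossi, \emph{On a parabolic Hamilton-Jacobi-Bellman equation degenerating at the boundary}, Commun. Pure Appl. Anal. 15 (2016), 1251--1263.

\bibitem{cc} R. Cavazos-Cadena, \emph{Necessary and sufficient conditions for a bounded solution to the optimality equation in average reward Markov decision chains}, Systems Control Lett. 10 (1988), 71--78.

\bibitem{cfp} A. Cosso, M. Fuhrman, H. Pham, \emph{Long time asymptotics for fully nonlinear Bellman equations: a backward SDE approach}, Stochastic Process. Appl. 126 (2016), 1932--1973.

\bibitem{cks} M. G. Crandall, M. Kocan, A. \'Swi\c{e}ch, \emph{$L^p$-theory for fully nonlinear uniformly parabolic equations}, Comm. Partial Differential Equations 25 (2000), 1997--2053.

\bibitem{fe} W. Feller, \emph{The parabolic differential equations and the associated semi-groups of transformations}, Ann. of Math. 55 (1952), 468--519.

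\bibitem{hmr} Y. Hu, P.-Y. Madec, A. Richou, \emph{A probabilistic approach to large time behavior of mild solutions of HJB equations in infinite dimension}, SIAM J. Control Optim. 53 (2015), 378--398.

\bibitem{il} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{kh} R. Z. Khas'minskii, \emph{Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations}, Theory Probab. Appl. 5 (1960), 179--196.

\bibitem{kr} N. V. Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{ks} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

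\bibitem{lp} T. Leonori, A. Porretta, \emph{Gradient bounds for elliptic problems singular at the boundary}, Arch. Ration. Mech. Anal. 202 (2011), 663--705.

\bibitem{li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{mv} L. Mari, D. Valtorta, \emph{On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings}, Trans. Amer. Math. Soc. 365 (2013), 4699--4727.

\bibitem{mt} S. P. Meyn, R. L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.

\bibitem{pr} A. Porretta, M. Ricciardi, \emph{Mean field games under invariance conditions for the state space}, Comm. Partial Differential Equations 45 (2020), 146--190.

\bibitem{sa} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989), 597--612.

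\bibitem{wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I, II}, Comm. Pure Appl. Math. 45 (1992), 27--76 and 141--178.

\end{thebibliography}

\end{document}
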